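\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\We}{\mathrm{We}}
\newcommand{\Ca}{\mathrm{Ca}}
\newcommand{\D}{\partial}
\newcommand{\rl}{\hat r_l}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\title{An Elementary Proof of Radiative Decay\\ for Bubble Oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gas bubble in an inviscid, compressible liquid with surface tension loses its
oscillations by emitting sound. Shapiro and Weinstein showed that, in the linear
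approximation, the bubble surface and the velocity potential have resonance
expansions and decay pointwise, at the exponential rate set by the scattering
resonance nearest to the real axis. Their proof locates the resonances of large
angular momentum by uniform Airy-type asymptotics of Hankel functions. We give a
short proof which needs neither the asymptotics nor the locations. It rests on
three estimates for the logarithmic derivative of the Hankel function, each read
off from Bessel's equation. The norm on the data and the decay rate are those of
the original theorem, and the Mach number is arbitrary. The expansions converge
in $C^2$ away from the initial time and the wave front. We show that these two
exclusions are necessary.
\end{abstract}

\section{Introduction}

Picture a spherical gas bubble at rest in an unbounded liquid. If it is deformed
and released, surface tension and gas pressure make it oscillate. If the liquid
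is compressible, the energy of the oscillation is carried away as sound. In this
paper we give an elementary proof of the theorem of Shapiro and
Weinstein~\cite[Theorem~5.1]{SW} which describes this damping for the linearized
equations.

\medskip
\noindent{\bf Background:}
The radial motion of a bubble was studied by Rayleigh~\cite{Ray}, and its
acoustic damping by Keller and Kolodner~\cite{KK}. Shapiro and Weinstein treated
perturbations of arbitrary shape. Their proof has three main parts: a theorem on
the exterior Neumann problem, extending work of Wilcox~\cite{Wil} and
Tokita~\cite{Tok}; the localization of the resonances of large order, by Olver's
uniform asymptotics~\cite{Olv} and Rouch\'e's theorem; and bounds on the
individual residues. Costin, Tanveer and Weinstein~\cite{CTW} quote the theorem
and determine the size of the decay rate for small Mach number. For the nonlinear
problem see Zou~\cite{Zou}, and for a linear model with sound waves inside the
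bubble see Li and Sini~\cite{LS}. We know of no other proof of the decay theorem.

\subsection{The linearized equations}
Let $(r,\Omega)$ be spherical coordinates and $U=\{|x|>1\}\subset\mathbb R^3$.
The velocity potential $\Psi(x,t)$ and the surface displacement $\beta(\Omega,t)$
satisfy
\begin{equation}\label{pde}
\epsilon^2\D_t^2\Psi=\Delta\Psi\ \text{ in } U,\qquad
\D_r\Psi=\D_t\beta,\quad \D_t\Psi=\cR\beta\ \text{ on } r=1,\qquad
\langle\beta,Y_1^m\rangle=0\ \ (|m|\le1),
\end{equation}
where
\[
\cR\beta=3\gamma\Big(\frac{\Ca}{2}+\frac{2}{\We}\Big)\langle\beta,Y_0^0\rangle Y_0^0
-\frac1{\We}(2+\Delta_S)\beta .
\]
Here $\epsilon,\Ca,\We>0$ are the Mach, cavitation and Weber numbers, and
$\gamma>1$. We have $\cR Y_l^m=\rl Y_l^m$, with
\[
\hat r_0=\frac{3\gamma}{2}\Ca+\frac{2(3\gamma-1)}{\We},\qquad
\rl=\frac{(l+2)(l-1)}{\We}\quad(l\ge1).
\]
The initial data are
\begin{equation}\label{data}
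\Psi=\D_t\Psi=0,\qquad \beta=\sum_{l\ne1}\sum_{|m|\le l}\beta_l^m(0)Y_l^m
\qquad\text{at } t=0,
\end{equation}
and they are measured in the norm of~\cite{SW},
\[
\|\beta(0)\|=\sum_{l,m}(1+l)^{2+\frac16}\,|\beta_l^m(0)| .
\]

\subsection{Overview of results and discussion}
\begin{enumerate}
\item {\bf Decay estimates and resonance expansions (Theorem~\ref{main}).}
We prove existence and uniqueness, the pointwise decay of $\beta$ and $\Psi$, and
the convergence of both expansions. Remark~\ref{compare} compares the statement
with that of~\cite{SW}.

\item {\bf Three estimates in place of asymptotics (Proposition~\ref{large}).}
We estimate the logarithmic derivative of the Hankel function of large order $l$
at small, large and intermediate frequency. The tools are, respectively, a
relation among the zeros of a polynomial, an invariant disc for a Riccati
equation, and Green's identity on a ray.

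\item {\bf One contour integral for each harmonic (Section~\ref{sec:main}).}
We solve for $\Psi$ and $\beta$ together and obtain decay by moving the contour
to a fixed line. No theorem on the Neumann problem is needed, and no residue of
large order is estimated. This matters, because the residue expansion of the
exterior field is exponentially ill-conditioned in $l$~\cite{GHJ}.
Section~\ref{sec:deriv} is used only for the convergence in $C^2$.

\item {\bf Multiple resonances (Proposition~\ref{slow}).}
Resonances need not be simple. We check that the slowest ones are, so that no
power of $t$ enters the decay estimate.

\item {\bf Sources of the ideas.}
The energy and the solution by separation of variables and Laplace transform come
from~\cite{SW}. The bound on the zeros in Section~\ref{sec:large} is
Do\v cev's~\cite{Doc}; we prove it from the Stieltjes relations. Green's identity
on a complex path goes back to Hille~\cite{Hil}. Our use of it is a
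one-dimensional form of complex scaling up to the boundary, which gives cubic
resonance-free regions for convex obstacles~\cite{HL,SZ,Jin}. The product form of
the function $W$ below is used in~\cite{GHJ}. The integration by parts in
Section~\ref{sec:deriv} is a variant of van der Corput's lemma.
\end{enumerate}
Apart from textbook complex analysis, we use only the classical facts listed in
Appendix~\ref{app}.

\subsection{Notation}
\begin{itemize}
\item $Y_l^m$ are the orthonormal spherical harmonics, $\Delta_S$ is the
Laplacian on $S^2$, and $\langle\cdot,\cdot\rangle$ is the inner product of
$L^2(S^2)$. The index $l$ runs over $0,2,3,\dots$
\item $L=l(l+1)$, $\ \delta=l^{-1/3}$, $\ a=\epsilon^2\rl>0$. Thus $a$ is
comparable to $l^2$ for $l\ge2$.
\item $\tau=t/\epsilon$ and $u=\tau-(r-1)$. The \emph{wave front} is the set $u=0$.
\item $X\lesssim Y$ means $X\le CY$. Constants may depend on
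$\epsilon,\Ca,\We,\gamma$ and on any parameter declared fixed, but not on
$l,m,s,r,t$ or the data.
\end{itemize}

\section{Conservation of Energy}

The data \eqref{data} are not compatible with the condition $\D_t\Psi=\cR\beta$,
so the solution will have a corner at the wave front. A \emph{finite energy
solution} is a pair
\[
\Psi\in C([0,\infty);H^1(U))\cap C^1([0,\infty);L^2(U)),\qquad
\beta\in C([0,\infty);H^1(S^2)),
\]
with $\langle\beta,Y_1^m\rangle=0$, such that, in the sense of distributions in $t>0$,
\begin{equation}\label{weak}
\D_t\big(\Psi|_{S^2}\big)=\cR\beta,\qquad
\epsilon^2\frac{d^2}{dt^2}\int_U\Psi\chi+\frac{d}{dt}\int_{S^2}\beta\chi
+\int_U\nabla\Psi\cdot\nabla\chi=0\quad\text{for all }\chi\in H^1(U).
\end{equation}

\begin{proposition}\label{energy}
Along a finite energy solution, the quantity
\[
\cE=\int_U\big(\epsilon^2|\D_t\Psi|^2+|\nabla\Psi|^2\big)\,dx+\langle\cR\beta,\beta\rangle
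\]
is constant. The solution is therefore determined by its initial data.
\end{proposition}

\begin{proof}
Mollify the solution in $t$, take $\chi=\overline{\D_t\Psi}$ in \eqref{weak}, and
take real parts. This gives $d\cE/dt=0$, and the mollification is removed by
continuity. Since $\rl>0$ for $l\ne1$, the term $\langle\cR\beta,\beta\rangle$ is
comparable to $\|\beta\|_{H^1}^2$. Uniqueness follows.
\end{proof}

\section{The Scattering Resonance Problem}

Let $h_l=h_l^{(1)}$ be the outgoing spherical Hankel function and
$G_l(z)=zh_l'(z)/h_l(z)$. As in~\cite{SW}, the \emph{rigid resonances}
$\omega_{l,k}$ and the \emph{deformation resonances} $\lambda_{l,j}$ are the
solutions of
\[
h_l'(\epsilon\omega)=0\qquad\text{and}\qquad \lambda^2+\rl\,G_l(\epsilon\lambda)=0,
\]
respectively. We use the Laplace variable $s=-i\epsilon\lambda$ (or
$-i\epsilon\omega$), in which decay corresponds to $\Re s<0$.

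\subsection{Reduction to a Riccati equation}
By Appendix~\ref{app}, $s\,h_l(is)$ is a constant multiple of
\[
v(s)=e^{-s}s^{-l}\theta(s),\qquad\text{and}\qquad v''=Qv,\qquad Q(s)=1+\frac{L}{s^2}.
\]
Here $\theta$ is a real monic polynomial of degree $l$ with $\theta(0)\ne0$. Its
zeros are simple, because $v$ solves a second order equation. Put
\[
\mu=-\frac{v'}{v}=1+\frac ls-\frac{\theta'}{\theta},\qquad
\Lambda=1+s\mu=-G_l(is),\qquad F=\frac1{\Lambda+s^2/a}.
\]
Then
\begin{equation}\label{ric}
\mu'=\mu^2-Q,\qquad s\Lambda'=\Lambda^2-\Lambda-s^2-L .
\end{equation}
The monic polynomials
\[
\Lambda\theta=(s+l+1)\theta-s\theta'\qquad\text{and}\qquad P=(s^2+a\Lambda)\theta
\]
have degrees $l+1$ and $l+2$, and neither shares a zero with $\theta$. The rigid
resonances correspond to the zeros of $\Lambda\theta$. The deformation resonances
correspond to the zeros of $P$, which are the poles of $F=a\theta/P$. For $r\ge1$
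we also set
\[
W(s,r)=\frac{\theta(sr)}{r^l\,\theta(s)}=e^{s(r-1)}\,\frac{v(sr)}{v(s)} .
\]

On a ray $z=s+\rho e^{i\alpha}$, $\rho\ge0$, which avoids the origin and has
$|\alpha|<\pi/2$, the function $v$ decays exponentially. Integrating the
$\rho$-derivative of $e^{i\alpha}v'\bar v$ gives Green's identity
\begin{equation}\label{green}
-e^{i\alpha}v'(s)\overline{v(s)}
=\int_0^\infty\big(|v'(z)|^2+e^{2i\alpha}Q(z)|v(z)|^2\big)\,d\rho .
\end{equation}

\begin{proposition}\label{right}
For every $l$:
\begin{enumerate}
\item[(i)] The zeros of $\theta$, $\Lambda\theta$ and $P$ lie in $\Re s<0$. The
zeros of $\Lambda\theta$ are simple.
\item[(ii)] $|W(s,r)|\le1$ for $\Re s\ge0$ and $r\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent{\bf Part (i):} None of the three polynomials vanishes at $0$. Let
$\Re s\ge0$, $s\neq0$, and put $J=-\Re(v'\bar v)$. Then
\[
\frac{d}{dr}J(sr)=-(\Re s)\Big(|v'(sr)|^2+\Big(1+\frac{L}{|sr|^2}\Big)|v(sr)|^2\Big).
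\]
If $\Re s>0$, then $J(sr)$ decreases strictly to $0$ as $r\to\infty$. If
$\Re s=0$, it is constant and equal to its limit, $1$. In both cases $J(s)>0$, so
$v(s)\ne0$ and $\Re\mu(s)>0$. Hence $\Lambda/s=\mu+1/s$ and
$1/(sF)=\mu+1/s+s/a$ have positive real part and do not vanish. At a zero of
$\Lambda$ we have $s\Lambda'=-(s^2+L)$ by \eqref{ric}, and this is nonzero because
$\Re s<0$.

\noindent{\bf Part (ii):} In the first quadrant $\Im Q\le0$. So \eqref{green} with
$\alpha=0$ gives $\frac{d}{dy}\log|v(iy)|=\Im\mu(iy)\le0$ for $y>0$. Thus
$|W|\le1$ on the imaginary axis. As a function of $s$, $W$ is rational, tends to
$1$ at infinity, and has no pole in $\Re s\ge0$. The maximum principle completes
the proof.
\end{proof}

\subsection{Deformation resonances of large order}
The following proposition is proved in Section~\ref{sec:large}.

\begin{proposition}\label{large}
Fix $0<c<B$. The following hold for all sufficiently large $l$.
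\begin{enumerate}
\item[(a)] If $|s|\le l/8$, then $|\theta'/\theta|\le3$, $\ |s\mu-l|\le l/2$ and
$|F|\lesssim 1/l$.
\item[(b)] If $|\Im s|\ge2l$, then $|\mu-1|\le L/(\Im s)^2$. If in addition
$\Re s\ge-|\Im s|$, then $|F|\lesssim\min\{1/|s|,\ a/|s|^2\}$.
\item[(c)] If $|\Re s|\le2$ and $cl\le|\Im s|\le Bl$, then
\[
\delta\lesssim|\mu|\lesssim1,\qquad |\mu'|=|\mu^2-Q|\lesssim\delta^2,\qquad
|F|\lesssim\frac1{l|\mu|}.
\]
\end{enumerate}
\end{proposition}

With $c=1/10$ and $B=2$, the three regions cover the strip $|\Re s|\le2$ when $l$
is large. Hence there is $l_0$ such that, for $l\ge l_0$, the polynomial $P$ has
no zero in $\Re s\ge-2$ and
\begin{equation}\label{strip}
\Big|\frac{\theta'}{\theta}\Big|\lesssim1\ \text{ and }\ |s-\Lambda|\lesssim l
\quad\text{on }|\Re s|\le2,\qquad
\int_{\Re s=-2}|F|\,|ds|\lesssim l^{1/3}.
\end{equation}
The first two bounds follow from $\theta'/\theta=1+l/s-\mu$ and
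$s-\Lambda=-1-s(\mu-1)$. In the integral, the part $|\Im s|\le2l$ contributes
$O(l\cdot l^{-2/3})$ and the rest contributes $O(\log l)$.

\subsection{The slowest resonance}
\begin{proposition}\label{slow}
The number $\Gamma=\min_{l,j}|\Im\lambda_{l,j}|$ exists, and $0<\epsilon\Gamma<2$.
Every zero of $P$ with $\Re s>-2$ is simple.
\end{proposition}

\begin{proof}
For $l=2$ we have $P=s^2(s^2+3s+3)+a(s^3+4s^2+9s+9)$. Suppose all four zeros had
$\Re s\le-2$. Their sum $-(a+3)$ would be at most $-8$, and $P(-2)=4-a$ would be
nonnegative. These two conditions are incompatible, so some zero has $\Re s>-2$.
Only the finitely many $l<l_0$ contribute such zeros, and all zeros have
$\Re s<0$. This proves the first assertion.

Now let $s$ be a multiple zero of $P$. If $l=0$, then $P=s^2+as+a$, and $s=-2$.
Let $l\ge2$. We have $s^2=-a\Lambda$ and $s\Lambda'=2\Lambda$, so \eqref{ric} gives
\[
\Lambda^2-3\Lambda=s^2+L,\qquad\text{that is,}\qquad \Lambda^2+(a-3)\Lambda-L=0 .
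\]
By the second equation $\Lambda$ is real, and hence so is $s^2$. Therefore $s<0$
and $\Lambda<0$. The first equation now gives $\Lambda^2-3\Lambda>6$, which forces
$\Lambda<-1$. However, displaying the dependence on $l$ and using \eqref{rec},
\[
\Lambda_2+1=\frac{(s+2)(s^2+3s+6)}{s^2+3s+3},\qquad
\Lambda_l=l+1+\frac{s^2}{l-1+\Lambda_{l-1}} .
\]
By induction, $\Lambda_l\ge-1$ on $[-2,0]$ for all $l\ge2$. Hence $s<-2$.
\end{proof}

\section{Linearized Bubble Dynamics: Decay Estimates and Resonance Expansions}
\label{sec:main}

\begin{theorem}\label{main}
Let $\epsilon>0$ be arbitrary and $\|\beta(0)\|<\infty$. The problem
\eqref{pde}, \eqref{data} has a unique finite energy solution. This solution is
continuous, $\Psi=0$ for $|x|\ge1+t/\epsilon$, and the following hold.
\begin{enumerate}
\item[(i)] {\bf Decay estimates:} With $\Gamma$ as in Proposition~\ref{slow},
\begin{align*}
|\beta(\Omega,t)|&\le C\,\|\beta(0)\|\,e^{-\Gamma t},&& t\ge0,\\
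|\Psi(x,t)|&\le \frac{C}{|x|}\,\|\beta(0)\|\,e^{-\Gamma(t-\epsilon(|x|-1))},
&& 1\le|x|\le1+t/\epsilon .
\end{align*}
\item[(ii)] {\bf Resonance expansion of $\beta$:} Let
\begin{equation}\label{bexp}
\beta_l^m(t)=\beta_l^m(0)\sum_j\Res_{\lambda=\lambda_{l,j}}
\frac{\lambda\,e^{-i\lambda t}}{\lambda^2+\rl G_l(\epsilon\lambda)},
\end{equation}
the sum being over the distinct resonances. As $N\to\infty$, the sums
$\beta^{(N)}=\sum_{l\le N}\sum_{m}\beta_l^mY_l^m$ converge to $\beta$ uniformly on
$S^2\times[0,\infty)$, and in $C^2(S^2\times[\eta,\infty))$ for every $\eta>0$.
\item[(iii)] {\bf Resonance expansion of $\Psi$:} For $1\le r\le1+t/\epsilon$ let
\begin{equation}\label{pexp}
\Psi_l^m(r,t)=-i\sum_{k=1}^{l+1}
\frac{h_l(\epsilon\omega_{l,k}r)}{\epsilon^2\omega_{l,k}\,h_l''(\epsilon\omega_{l,k})}
\int_0^{t-\epsilon(r-1)}e^{-i\omega_{l,k}(t-t')}\,\D_{t'}\beta_l^m(t')\,dt' .
\end{equation}
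The sums $\Psi^{(N)}=\sum_{l\le N}\sum_m\Psi_l^mY_l^m$ converge to $\Psi$ uniformly
on this region, and in $C^2$ on $\{1\le|x|\le R,\ t-\epsilon(|x|-1)\ge\eta\}$ for
all $R>1$ and $\eta>0$.
\end{enumerate}
In particular, the solution is classical off the wave front, up to the boundary.
\end{theorem}

\begin{remark}[Comparison with \cite{SW}]\label{compare}
We refer to the arXiv version of~\cite{SW}. There the rate for $\Psi$ is the
smaller of $\Gamma$ and the rate of the slowest rigid resonance, so (i) contains
that estimate. At simple resonances, \eqref{bexp} is the formula of~\cite{SW}.
The factor $-i$ in \eqref{pexp} corrects a sign.

In~\cite{SW} the convergence in $C^2$ is stated without excluding $t=0$ or the
wave front. Both must be excluded. For the first, take
$\beta(0)=\sum_{n\ge1}2^{-7n/3}Y_{2^n}^0$. Then $\|\beta(0)\|<\infty$, but
$\Delta_S$ of the $n$th term has size comparable to $2^{n/6}$ at the north pole.
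So the series diverges in $C^2(S^2)$ at $t=0$. For the second, \eqref{front} below
shows that $\D_t\Psi_l^m$ jumps by $\rl\beta_l^m(0)/r$ across the front. So a
nonzero partial sum $\Psi^{(N)}$ is not even $C^1$ there.
\end{remark}

The rest of this section contains the proof of Theorem~\ref{main}.

\subsection{The solution for a single harmonic}
Define, for $\tau\ge0$ and $u\ge0$,
\begin{equation}\label{mode}
b_l(\tau)=\frac1{2\pi i}\oint e^{s\tau}\,\frac{sF(s)}{a}\,ds,\qquad
r\varphi_l(r,\tau)=\frac1{2\pi i}\oint e^{su}\,W(s,r)F(s)\,ds,
\end{equation}
where the contour is a large circle. Set $\varphi_l=0$ for $u<0$. The function
\[
WF=\frac{a\,r^{-l}\theta(sr)}{P(s)}
\]
is rational in $s$, has poles only at zeros of $P$, and equals
$as^{-2}+O(s^{-3})$ at infinity. Therefore
\begin{equation}\label{front}
b_l(0)=1,\qquad \varphi_l=0\ \text{ and }\ \D_\tau\varphi_l=a/r\quad\text{at }u=0^+ .
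\end{equation}
Since $e^{su}W=e^{s\tau}v(sr)/v(s)$ and $v''=Qv$, we have for $u>0$
\begin{equation}\label{radial}
\D_r^2(r\varphi_l)=\D_\tau^2(r\varphi_l)+Lr^{-2}(r\varphi_l).
\end{equation}
At $r=1$,
\[
\D_\tau\varphi_l=a\,b_l,\qquad
\D_r\varphi_l-b_l'=-\frac1{2\pi i}\oint e^{s\tau}\Big(\Lambda+\frac{s^2}{a}\Big)F\,ds=0 .
\]
The front is a characteristic and $\varphi_l$ vanishes on it, so \eqref{radial}
holds weakly across it. Thus, if we define
\begin{equation}\label{scale}
\beta_l^m(t)=\beta_l^m(0)\,b_l(t/\epsilon),\qquad
\Psi_l^m(r,t)=\epsilon^{-1}\beta_l^m(0)\,\varphi_l(r,t/\epsilon),
\end{equation}
then $(\Psi_l^mY_l^m,\beta_l^mY_l^m)$ is the finite energy solution with initial
displacement $\beta_l^m(0)Y_l^m$.

These are the functions in the theorem. The substitution $s=-i\epsilon\lambda$
turns the first integral in \eqref{mode} into \eqref{bexp}. To obtain
\eqref{pexp}, note that the Laplace transform of $r\varphi_l$ in $u$ is $WF$, and
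that of $b_l'$ is $s^2F/a-1=-\Lambda F$. Their quotient $-W/\Lambda$ is rational
and vanishes at infinity. Its only possible poles are the points
$s_k=-i\epsilon\omega_{l,k}$, and they are simple by Proposition~\ref{right}.
Partial fractions and the convolution theorem give
\[
\varphi_l=-\sum_{k=1}^{l+1}\frac{v(s_kr)}{r\,v(s_k)\,\Lambda'(s_k)}
\int_0^ue^{s_k(\tau-\tau')}\,b_l'(\tau')\,d\tau' .
\]
This is \eqref{pexp} because, with $z=\epsilon\omega_{l,k}$, we have
$v(s_kr)/(r\,v(s_k))=h_l(zr)/h_l(z)$ and $\Lambda'(s_k)=-iz\,h_l''(z)/h_l(z)$.

\subsection{Bounds for a single harmonic}
\begin{proposition}\label{decay}
For all $l$, all $r\ge1$ and all $\tau,u\ge0$,
\[
|b_l(\tau)|\lesssim e^{-\epsilon\Gamma\tau},\qquad
|r\varphi_l(r,\tau)|\lesssim(1+l)^{1/3}e^{-\epsilon\Gamma u}.
\]
\end{proposition}

\begin{proof}
For the finitely many $l<l_0$, evaluate \eqref{mode} by residues. All poles have
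$\Re s\le-\epsilon\Gamma$, and those with $\Re s=-\epsilon\Gamma$ are simple by
Proposition~\ref{slow}. The coefficients of the polynomial $r^{-l}\theta(sr)$ are
bounded for $r\ge1$. The bounds follow.

Let $l\ge l_0$. All zeros of $P$ lie to the left of the line $\Re s=-2$. Since
$WF=O(s^{-2})$, we may integrate along this line in the formula for $r\varphi_l$.
For $s$ on the line, let $s^*=-\bar s=s+4$. Every zero of $\theta$ is in the left
half plane, and so is nearer to $sr$ than to its mirror image $s^*r$. Hence
$|\theta(sr)|\le|\theta(s^*r)|$, and
\[
|W(s,r)|\le|W(s^*,r)|\,\Big|\frac{\theta(s^*)}{\theta(s)}\Big|\lesssim1
\]
by Proposition~\ref{right}(ii) and the first bound in \eqref{strip}. The last
bound in \eqref{strip} gives $|r\varphi_l|\lesssim l^{1/3}e^{-2u}$.

For $b_l$ we may assume $a>4$, by increasing $l_0$. We write
\[
\frac{sF}{a}=\frac1{s+a}+\frac{s-\Lambda}{s+a}\,F .
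\]
The first term contributes $e^{-a\tau}$. The second is $O(s^{-2})$ at infinity,
and on $\Re s=-2$ its modulus is $O(|F|/l)$ by \eqref{strip}. Hence
$|b_l(\tau)-e^{-a\tau}|\lesssim l^{-2/3}e^{-2\tau}$. Since $\epsilon\Gamma<2$, the
proof is complete.
\end{proof}

The next proposition is proved in Section~\ref{sec:deriv}.

\begin{proposition}\label{deriv}
Fix $R>1$, $\eta>0$, $j\ge0$ and $k\in\{0,1,2\}$. For $1\le r\le R$ and $u\ge\eta$,
\[
|\D_\tau^j\D_r^k(r\varphi_l)|\lesssim(1+l)^{j+k-1/3}.
\]
\end{proposition}

\subsection{Summation}
By Proposition~\ref{energy}, the difference of the partial sums of orders $N<N'$
has energy $\sum_{N<l\le N'}\sum_m\rl|\beta_l^m(0)|^2$ at all times. This tends to
$0$ as $N\to\infty$. Hence the partial sums converge to a finite energy solution,
which is unique by the same proposition.

Proposition~\ref{decay} and the bound $|Y_l^m|\lesssim(1+l)^{1/2}$ from
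\eqref{Y} show that both series converge uniformly and that the estimates (i)
hold. For this the weight $(1+l)^{5/6}$ would suffice.

By Proposition~\ref{deriv} and \eqref{Y}, all derivatives of $\varphi_lY_l^m$ of
order at most two are
\[
O\big((1+l)^{2-\frac13+\frac12}\big)=O\big((1+l)^{2+\frac16}\big)
\]
on $\{1\le r\le R,\ u\ge\eta\}$. This is the weight in $\|\beta(0)\|$, so the
series for $\Psi$ converges in $C^2$ there. Finally,
$b_l=a^{-1}\D_\tau\varphi_l(1,\cdot)$ gives
$|\D_\tau^jb_l|\lesssim(1+l)^{j-4/3}$ for $\tau\ge\eta$. So the series for $\beta$
converges in $C^2$ for $\tau\ge\eta$. This completes the proof of
Theorem~\ref{main}. \qed

\section{The Logarithmic Derivative for Large $l$; Proof of Proposition~\ref{large}}
\label{sec:large}

All functions involved commute with complex conjugation, so we may assume
$\Im s\ge0$.

\subsection{Small frequencies; Part (a)}
Let $z_1,\dots,z_l$ be the zeros of $\theta$, with $z_1$ of least modulus.
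Equation \eqref{ode} at $z_1$ gives
\[
z_1+l=\frac{z_1\theta''(z_1)}{2\theta'(z_1)}=\sum_{k=2}^l\frac1{1-z_k/z_1}.
\]
Each term has real part at most $1/2$, because $|z_k/z_1|\ge1$. Therefore
$\Re z_1\le-(l+1)/2$, and every zero has modulus greater than $l/2$. For
$|s|\le l/8$ it follows that
\[
\Big|\frac{\theta'}{\theta}\Big|\le\frac{l}{l/2-l/8}=\frac83,\qquad
|s\mu-l|=|s|\,\Big|1-\frac{\theta'}{\theta}\Big|\le\frac l2 .
\]
Since $1/F=s\mu+1+s^2/a$ and $s^2/a=O(1)$, we obtain $|F|\lesssim1/l$.

\subsection{Large frequencies; Part (b)}
Work on a horizontal line $s=x+iy$ with $y\ge2l$, and put $p=L/y^2<1$. By
\eqref{ric}, the function $w=\mu-1$ satisfies
\[
w'=2w+w^2-L/s^2,\qquad w\to0\ \text{ as }x\to+\infty .
\]
At any point where $|w|=p$ we have $\frac{d}{dx}|w|\ge2p-p^2-p>0$. Such a point
cannot be the rightmost one with $|w|=p$, since $w\to0$. Hence there is none, and
$|w|<p$ on the whole line.

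Next,
\[
\frac1{sF}=\frac{s+a}{a}+w+\frac1s,\qquad
\Big|w+\frac1s\Big|\le\frac{l+3}{4l}\le\frac12 .
\]
If $\Re s\ge-\Im s$, then $|s+a|\ge\max\{|s|,a\}/\sqrt2$. Thus
$|sF|^{-1}\ge\frac15\max\{|s|/a,\,1\}$, which is the bound on $F$.

\subsection{Intermediate frequencies; Part (c)}
\begin{claim}\label{pos}
There is $\kappa\in(0,1/4)$ such that, for large $l$, the function $\mu$ is
holomorphic and $\Re(e^{i\pi/4}\mu)\gtrsim\delta$ on the rectangle
\[
|\Re s|\le\kappa/\delta,\qquad cl/2\le\Im s\le2Bl .
\]
\end{claim}

\begin{proof}
The real part of \eqref{green} with $\alpha=\pi/4$ reads
\begin{equation}\label{g45}
-\Re\big(e^{i\pi/4}v'(s)\overline{v(s)}\big)=\int_0^\infty\big(|v'|^2+V|v|^2\big)\,d\rho,
\qquad V=-\Im Q(z)=\frac{2L\,\Re z\,\Im z}{|z|^4},
\end{equation}
where $z=s+\rho e^{i\pi/4}$. The sign of $V$ is that of
$\Re z=\Re s+\rho/\sqrt2$. For $\rho\le2/\delta$, both $|z|$ and $\Im z$ are
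comparable to $l=\delta^{-3}$, so $|V|$ is comparable to $\delta^3|\Re z|$. Thus,
with constants independent of $\kappa$,
\[
V\ge0\ \text{ for }\rho\ge\frac{2\kappa}\delta,\qquad
V\ge-C\kappa\delta^2\ \text{ for all }\rho,\qquad
V\gtrsim\delta^2\ \text{ for }\frac1\delta\le\rho\le\frac2\delta .
\]
Let $M>0$ be the maximum of $|v|$ for $0\le\rho\le2/\delta$. By the fundamental
theorem of calculus and the Cauchy--Schwarz inequality,
\[
\delta M^2\le2\delta^2\int_{1/\delta}^{2/\delta}|v|^2\,d\rho+4\int_0^{2/\delta}|v'|^2\,d\rho
\ \lesssim\ \int_0^\infty\big(|v'|^2+V_+|v|^2\big)\,d\rho ,
\]
where $V_\pm=\max\{\pm V,0\}$. On the other hand,
$\int V_-|v|^2\,d\rho\lesssim\kappa^2\delta M^2$. For small $\kappa$, the right side
of \eqref{g45} is therefore $\gtrsim\delta M^2$. Hence $v(s)\neq0$, and the left
side equals $|v(s)|^2\Re(e^{i\pi/4}\mu(s))$. Since $|v(s)|\le M$, the claim follows.
\end{proof}

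Now let $s$ be as in (c). The claim gives $|\mu|\gtrsim\delta$. For large $l$, the
disc of radius $\kappa/(2\delta)$ about $s$ lies in the rectangle. Carath\'eodory's
inequality \eqref{car}, applied to $e^{i\pi/4}\mu$, then gives
$|\mu''|\lesssim\delta^2|\mu|$. Differentiating \eqref{ric}, we find
\[
2|\mu\mu'|=|\mu''+Q'|\lesssim\delta^2|\mu|+\delta^3\lesssim\delta^2|\mu| .
\]
So $|\mu'|\lesssim\delta^2$, and $|\mu|^2\le|Q|+|\mu'|\lesssim1$. Finally,
$1/F=s\mu+O(1)$ and $|s\mu|\gtrsim l^{2/3}$, whence $|F|\lesssim1/(l|\mu|)$. This
completes the proof of Proposition~\ref{large}. \qed

\section{Derivatives Behind the Wave Front; Proof of Proposition~\ref{deriv}}
\label{sec:deriv}

For each single $l$, the derivatives are bounded, as one sees by evaluating
\eqref{mode} by residues. So we may take $l$ large. By \eqref{radial} we may also
take $k\le1$. With $n=j+k$,
\[
\D_\tau^j\D_r^k(r\varphi_l)=\frac1{2\pi i}\oint A\,E\,ds,\qquad
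A=s^n\big(-\mu(sr)\big)^kF(s),\qquad E=e^{su}W=e^{s\tau}\frac{v(sr)}{v(s)} .
\]
Put $c=1/(8R)$ and $B=2+3/\sqrt\eta$, and use Proposition~\ref{large} with the
parameters $c$ and $BR$. Consider the contour made of the following three pieces
and their complex conjugates:
\begin{itemize}
\item the arc of the circle $|s|=cl$ from $-cl$ to $icl$;
\item the segment from $icl$ to $iBl$;
\item the ray $s=iBl+(i-1)\rho$, $\ \rho\ge0$.
\end{itemize}
By Propositions~\ref{right} and~\ref{large}, all zeros of $P$ lie to its left. The
integrand is $e^{su}$ times a rational function with poles only at these zeros,
and $u>0$. So we may integrate along this contour. By symmetry it is enough to
treat the three pieces listed.

\medskip
\noindent{\bf The arc:}
By part (a), $\frac{d}{d\rho}\log|v(s\rho)|=-\Re(s\mu(s\rho))<0$ for
$1\le\rho\le r$. Hence $|E|\le e^{\eta\Re s}$, which has a bounded integral over
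the arc. Also $|A|\lesssim l^{n-1}$. The contribution is $O(l^{n-1})$.

\medskip
\noindent{\bf The ray:}
For $\Im s\ge Bl$, part (b) gives
\[
|\D_s\log W|=\big|r(1-\mu(sr))-(1-\mu(s))\big|\le\frac{2L}{(Bl)^2}\le\frac\eta2 .
\]
Integrating horizontally from the imaginary axis, where $|W|\le1$, we find
$|W|\le e^{\eta\rho/2}$ and $|E|\le e^{-\eta\rho/2}$ on the ray. Also
$|A|\lesssim|s|^{n-1}\lesssim l^{n-1}(1+\rho)^n$. The contribution is again
$O(l^{n-1})$.

\medskip
\noindent{\bf The segment:}
Write $s=iy$ and $\mu=\mu(s)$, and let a prime denote $d/ds$ along the segment.
We have $|E|\le1$ and
\[
E'=\psi E,\qquad \psi=\tau+\mu-r\mu(sr).
\]
Part (c) applies at both $s$ and $sr$. Together with
$F'=-F^2(\mu+s\mu'+2s/a)$, it gives
\begin{equation}\label{amp}
|\psi'|\lesssim\delta^2,\qquad |A|\lesssim\frac{l^{n-1}}{|\mu|},\qquad
|A'|\lesssim\frac{l^{n-1}\delta^2}{|\mu|^2}.
\end{equation}
Let $q=|Q(iy)|^{1/2}=|1-L/y^2|^{1/2}$ and $q_0=|r^2-1-\tau^2|/(2\tau)$.

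\begin{claim}\label{phase}
On the segment, $|\mu|\gtrsim\delta+q$ and $\delta+|\psi|\gtrsim\delta+|q-q_0|$.
\end{claim}

\begin{proof}
Since $\mu^2=Q+O(\delta^2)$, we have $|\mu|=q+O(\delta)$. With
$|\mu|\gtrsim\delta$, this gives the first bound. Next,
$r^2Q(sr)-Q(s)=r^2-1$, so
\[
\big(r\mu(sr)\big)^2-\mu^2=r^2-1+O(\delta^2).
\]
As $\mu$ and $\mu(sr)$ are bounded and $\tau\ge\eta$, we also have
\[
(\tau+\mu)^2-\big(r\mu(sr)\big)^2=\psi\,\big(\tau+\mu+r\mu(sr)\big)=O(\tau|\psi|).
\]
Adding the two and dividing by $2\tau$, we get
$\mu=(r^2-1-\tau^2)/(2\tau)+O(|\psi|+\delta^2)$. Hence $q=q_0+O(|\psi|+\delta)$.
\end{proof}

Put $D=\delta^2+|\psi|^2$, so that
\[
E=\frac{\delta^2}{D}\,E+\frac{\bar\psi}{D}\,E',\qquad
\Big|\frac{\bar\psi}{D}\Big|\le\frac1{\sqrt D}\le\frac1\delta,\qquad
\Big|\Big(\frac{\bar\psi}{D}\Big)'\Big|\le\frac{3|\psi'|}{D}\lesssim\frac{\delta^2}{D}.
\]
Integrate the term containing $E'$ by parts, and use \eqref{amp} and
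$l^{-1}=\delta^3$:
\begin{align*}
\Big|\int AE\,ds\Big|
&\lesssim\frac{\max|A|}{\delta}+\int\Big(\frac{\delta^2|A|}{D}+\frac{|A'|}{\sqrt D}\Big)\,dy\\
&\lesssim l^n\delta+l^n\delta^2\int\Big(\frac1D+\frac1{|\mu|^2}\Big)\frac{dy}{l|\mu|}.
\end{align*}
On each side of $y=\sqrt L$ the function $q$ is monotone, and
$q\,|dq/dy|=L/y^3\gtrsim1/l$. Since $|\mu|\gtrsim q$, we have
$dy/(l|\mu|)\lesssim|dq|$. By Claim~\ref{phase}, the last integral is at most a
constant times
\[
\int_0^\infty\Big(\frac1{(\delta+|q-q_0|)^2}+\frac1{(\delta+q)^2}\Big)\,dq\le\frac3\delta .
\]
So the segment contributes $O(l^n\delta)=O(l^{n-1/3})$. This completes the proof
of Proposition~\ref{deriv}. \qed

\appendix
\section{Classical Facts}\label{app}

\noindent{\bf Hankel functions.}
The following are in~\cite[\S\S10.47, 10.49, 10.51]{DLMF}. The function $h_l$
solves $z^2h''+2zh'+(z^2-L)h=0$, and
\[
h_l(is)=-i^{-l}e^{-s}s^{-l-1}\theta(s),\qquad
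\theta(s)=\sum_{k=0}^l\frac{(l+k)!}{2^k\,k!\,(l-k)!}\,s^{l-k}.
\]
Substitution gives $v''=Qv$ and
\begin{equation}\label{ode}
s\theta''-2(s+l)\theta'+2l\theta=0 .
\end{equation}
The recurrences $h_l'=h_{l-1}-(l+1)h_l/z$ and $h_{l-1}'=(l-1)h_{l-1}/z-h_l$ give
\begin{equation}\label{rec}
(\Lambda_l-l-1)(\Lambda_{l-1}+l-1)=s^2 .
\end{equation}

\medskip
\noindent{\bf Spherical harmonics.}
By the addition theorem, every spherical harmonic $Y$ of degree $l$ satisfies
$\sup|Y|\le((2l+1)/4\pi)^{1/2}\|Y\|_{L^2}$, with equality for $Y_l^0$ at the poles.
The three rotation vector fields span each tangent plane of $S^2$, and they act on
the harmonics of degree $l$ with $L^2$ norm at most $\sqrt L$. Hence
\begin{equation}\label{Y}
\|Y_l^m\|_{C^k(S^2)}\lesssim(1+l)^{k+1/2},\qquad k=0,1,2 .
\end{equation}

\medskip
\noindent{\bf Carath\'eodory's inequality.}
If $g$ is holomorphic and $\Re g>0$ on the closed disc $|z-s|\le\varrho$, then
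\begin{equation}\label{car}
|g''(s)|=\Big|\frac{2}{\pi\varrho^2}\int_0^{2\pi}\Re g(s+\varrho e^{i\alpha})\,
e^{-2i\alpha}\,d\alpha\Big|\le\frac{4\Re g(s)}{\varrho^2}.
\end{equation}

\end{document}
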